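\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\bT}{\mathbf T}
\newcommand{\bL}{\mathbf L}
\newcommand{\bff}{\mathbf f}
\newcommand{\Lhat}{\widehat{\mathcal L}_2}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
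\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{center}
{\LARGE An elementary proof of the enhanced\\[3pt]
polylogarithm conjecture in weight two\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
For ray classes of imaginary quadratic fields, the enhanced polylogarithm
conjecture of Zagier--Gangl and Sato lifts Zagier's formula for partial zeta
values to an identity of complex numbers modulo rational multiples of a power
of $2\pi i$. Sato recently proved the case of weight two by computing the
regulator of an Eisenstein class in a higher Chow group. We give a proof that
uses no algebraic cycles. We let the torsion point attached to the ray class
move on its elliptic curve, and verify the identity by differentiation. The
elements of the Bloch group are explicit sums of ratios of differences of
$\wp$-values, and they coincide with Sato's.
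\end{abstract}

\section{Introduction}

Zagier's polylogarithm conjecture \cite{Zagier} expresses special values of
zeta functions through polylogarithms of algebraic numbers. Over an imaginary
quadratic field, each side of the expected identity is one real component of a
natural complex number. This article concerns the equality of the complex
numbers themselves.

Weight one shows what is involved. A ray class corresponds to a coset
$z+\Gamma$ of a lattice, and the derivative at $0$ of its partial zeta function
is essentially the regularized sum of $\log|x|$ over this coset. The enhanced
value comes from the regularized sum of $\log x$. One way to evaluate this sum
is to let $z$ move. Its third derivative is $-\wp'(z)$, so it differs from the
logarithm of the Weierstrass sigma function by a polynomial, which is
controlled by periodicity and the distribution relation. In weight two the
summand is $|x|^2\log x$, and we shall proceed in the same spirit.

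The ordinary regulator identity in weight two is due to Deninger
\cite{Deninger}, and Levin \cite{Levin} gave explicit formulas in terms of
Bloch--Wigner dilogarithms. The enhanced conjecture was stated for ideal
classes by Zagier and Gangl \cite{GZ}, and for ray classes by Sato
\cite{Sato19}. Its weight two case is the main theorem of \cite{Sato26}. The
proof there combines a Fourier expansion of the Shintani L-function, the
Eisenstein symbol on the square of the universal elliptic curve, a comparison
of regulators on higher Chow groups, and Bolbachan's reciprocity map. Our
purpose is to prove the same theorem without any of these.

We keep the conventions of \cite{Sato26}. Let $K\subset\C$ be an imaginary
quadratic field, $\mathfrak f$ a nonzero integral ideal, and $F\subset\C$ the
ray class field modulo $\mathfrak f$. Ray classes are identified with elements
of $\Gal(F/K)$ in such a way that a prime corresponds to the \emph{inverse} of
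its Frobenius. Write $\Q(j)=(2\pi i)^j\Q$. The enhanced partial zeta value
$\Lambda_1(-1,\sigma)\in\C/\Q(1)$ and the enhanced dilogarithm
$\Lhat:\mathcal B_2(F)_\Q\to\C/\Q(2)$ are recalled in
Sections~\ref{sec:def} and~\ref{sec:dilog}.

\begin{theorem}\label{thm:main}
For each $\sigma\in\Gal(F/K)$, formulas \eqref{eq:triangle}, \eqref{eq:xiPt}
and \eqref{eq:beta} define a class
$\xi_\sigma=k_{K,\mathfrak f}\,\beta_P\in\mathcal B_2(F)_\Q$, independent of
all choices. For $\sigma,\gamma\in\Gal(F/K)$ we have
$\gamma^{-1}\xi_\sigma=\xi_{\sigma\gamma}$ and
\begin{equation}\label{eq:main}
 \Lhat(\gamma^{-1}\xi_\sigma)=2\pi i\,\Lambda_1(-1,\sigma\gamma)
 \quad\text{in }\C/\Q(2).
\end{equation}
The formulas of \cite[\S\S4.4 and 5.2]{Sato26} define the same class, for every
choice of their auxiliary data.
\end{theorem}

The conjecture in weight two follows from the first two assertions. The last
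one recovers \cite[Theorem~1.1]{Sato26} with its original formula.

Here is the plan. Up to a factor, $\Lambda_1(-1,\sigma)$ is the value at a
torsion point $P$ of a smooth function $h$ on a punctured elliptic curve,
defined modulo polynomials with rational coefficients. To three torsion points
we attach a \emph{triangle} $[x,y,z]$, which is an average of Bloch symbols.
Its dilogarithm also varies smoothly, and its derivative is given by the first
derivatives of $h$. Complex multiplication assembles four sums of triangles
like the faces of a tetrahedron. The edges cancel, so the total lies in the
Bloch group, and each vertex contributes a multiple of $dh$ to the derivative.
The constant of integration vanishes because everything is fixed by the trace
of multiplication by two. One further average isolates $h(P)$. Apart from the
definitions, we need only classical identities for Weierstrass functions, the
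main theorem of complex multiplication, and the theorems of Borel and Suslin.

Several ingredients have precedents. The use of $\wp$-values and of three
isogenies with sum zero goes back to Levin \cite{Levin}. Our triangles are a
form of Goncharov's elements $\theta_E(a,b,c)$, which he related to
tessellations of hyperbolic space \cite{GoncharovEuler}, and Brunault
\cite[\S3]{Brunault} constructed such elements by averaging cross-ratios of
$\wp$-values. The dilogarithm with values in $\ext\C$ is Bloch's
\cite{Bloch,DS}. Differentiating a regulator in interpolated elliptic
parameters is a method of Brunault and Zudilin \cite{BZ}. We borrow the
normalization by traces from Kato \cite{Kato} and Sharifi--Venkatesh
\cite{SV}, and $h$ is closely related to the elliptic polylogarithm \cite{BL}.
What we add is the exact derivative of a triangle
(Propositions~\ref{prop:T} and~\ref{prop:values}) and the resulting identity
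modulo $\Q(2)$ (Proposition~\ref{prop:tetra}).

Section~\ref{sec:zeta} treats the function $h$, and Section~\ref{sec:calculus}
explains how to differentiate enhanced dilogarithms. Triangles and tetrahedra
occupy Section~\ref{sec:triangles}. The first two assertions of
Theorem~\ref{thm:main} are proved in Section~\ref{sec:descent}, and the last in
Section~\ref{sec:compare}, on which nothing else depends.

\section{The enhanced partial zeta value as a function on the torus}
\label{sec:zeta}

In this section we interpolate the enhanced values and compute the derivatives
of the resulting function. Write $K=\Q(\rho)$ with $\rho=i\sqrt d$ and $d>0$
squarefree. Let $\Gamma\subset K$ be a fractional ideal, $V\in\Q\sqrt d$ its
covolume, and $E=\C/\Gamma$. The torsion subgroup of $E$ is $K/\Gamma$.

\subsection{Definition and normalization}\label{sec:def}

Take a branch of $\log$ on $\C^\times$ whose cut is the ray through an element
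of $K^\times$. For $z\in K$, put
\[
 \phi(z,s)=\sum_{0\ne x\in z+\Gamma}|x|^{-2s}\log x .
\]
Then $-\phi$ is the $s_1$-derivative, at $s_1=s_2=s$, of the Shintani
L-function $\sum x^{-s_1}\bar x^{-s_2}$ of the coset. It continues
meromorphically in $s$ and is regular at $s=-1$, and a change of branch alters
$\phi(z,-1)$ by an element of $\Q(1)$
\cite[Propositions~2.4, 2.8, 2.24 and Lemma~2.12]{Sato19}. These facts underlie
the definition of the enhanced value, and they are all we need about the
Shintani L-function. Set
\[
 h(z)=\frac{\phi(z,-1)}{2\pi i}\in\C/\Q\qquad(z\in K/\Gamma).
\]

Given $\sigma$, choose an integral ideal $\mathfrak a$ prime to $\mathfrak f$
in the ray class of $\sigma^{-1}$, and $x_0\in\mathfrak a$ with
$x_0\equiv1\pmod{\mathfrak f}$. We call $(E,P)$, with
$\Gamma=\mathfrak a\mathfrak f$ and $P=x_0\bmod\Gamma$, a \emph{pair attached
to $\sigma$}. Let $w$ be the number of units congruent to $1$ modulo
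$\mathfrak f$. By definition \cite[Definitions~2.25 and~2.28]{Sato19},
$\Lambda_1(-1,\sigma)=-\phi(x_0,-1)/(wN(\mathfrak a))$, which is independent
of the choices modulo $\Q(1)$. If $D_K$ is the discriminant, then
$V=\frac12\sqrt{|D_K|}\,N(\mathfrak a\mathfrak f)$. Hence
\begin{equation}\label{eq:normalization}
 2\pi i\,\Lambda_1(-1,\sigma)=k_{K,\mathfrak f}\cdot4\pi^2\frac{\sqrt d}{V}\,h(P),
 \qquad
 k_{K,\mathfrak f}=\frac{\sqrt{|D_K|}\,N(\mathfrak f)}{2\sqrt d\,w}\in\Q.
\end{equation}

\subsection{Forms modulo rational forms}

A $\Q$-basis of $K$ gives real coordinates on $\C^n$. Call a differential form
\emph{rational} if it is polynomial with rational coefficients in these
coordinates. Rational forms are real, are preserved by $K$-affine maps, and
satisfy the Poincar\'e lemma. Let $\cA^k$ be the sheaf of smooth complex
$k$-forms modulo rational ones, on $\C^n$ or on $E^n$. It is a sheaf of
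$\Q$-vector spaces, and a section of $\cA^0$ has a value in $\C/\Q$ at each
torsion point.

The trace $\varphi_*$ along an isogeny is the sum of the pullbacks by its local
inverses. On $E^n$, the trace $[2]_*$ multiplies a $k$-form with constant
coefficients by $2^{2n-k}$. By a \emph{domain} we mean the complement of a
proper closed analytic subset of $E^n$. A domain is connected, and so is its
preimage in $\C^n$.

\begin{lemma}\label{lem:rigid}
A section of $\cA^k$ on a domain that is locally represented by polynomial
forms is represented by a form with constant coefficients.
\end{lemma}

\begin{proof}
By connectedness, one polynomial form $p$ represents the section on the whole
preimage in $\C^n$, and $p(z+\lambda)-p(z)$ is rational for
$\lambda\in\Gamma^n$. Apply to the coefficients of $p$ any $\Q$-linear map
$\C\to\Q$ that kills $1$. The result is polynomial and periodic, so it has
constant coefficients. Hence the nonconstant terms of $p$ are rational.
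\end{proof}

\subsection{Interpolation and derivatives}

\begin{proposition}\label{prop:h}
The numbers $h(z)$, $z\ne0$, are the values of a section $h$ of $\cA^0$ on
$E\setminus\{0\}$. Its derivatives of order five are obtained by
differentiating $\frac1{2\pi i}\sum_{x\in z+\Gamma}|x|^2\log x$ term by term.
For nonzero $\alpha\in\mathcal O_K$,
\begin{equation}\label{eq:dist}
 \sum_{\alpha z'=z}h(z')=|\alpha|^{-2}h(z),
\end{equation}
both as sections and for the values at all torsion points, including $0$. In
particular, $h$ is even.
\end{proposition}

\begin{proof}
Let $z_0\in\C\setminus\Gamma$. One of two basis vectors of $\Gamma$ spans a
real line that misses $B+\Gamma$, for a small closed disc $B$ around $z_0$.
Place the cut on this line and put $f_s(x)=|x|^{-2s}\log x$. Choose finitely
many points $z_j\in B\cap K$ and polynomials $p_j$ of degree at most four in
$z,\bar z$ such that $p=\sum_jp(z_j)p_j$ for every polynomial $p$ of degree at
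most four. For $z\in B\cap K$ and $\re s>1$,
\[
 \phi(z,s)-\sum_jp_j(z)\phi(z_j,s)
 =\sum_{\lambda\in\Gamma}\Bigl(f_s(z+\lambda)-\sum_jp_j(z)f_s(z_j+\lambda)\Bigr).
\]
By Taylor's formula, the summand and each of its derivatives in $z,\bar z$ are
$O(|\lambda|^{-2\re s-5}\log|\lambda|)$, uniformly on $B$. So the right side is
holomorphic for $\re s>-3/2$ and smooth in $z\in B$. Taking $s=-1$ gives a
smooth extension of $h$ to $B$ with the stated fifth derivatives. These are
periodic and do not depend on the cut. Two local extensions therefore differ by
a polynomial with rational values on $K$, that is, by a rational polynomial.

The cosets $z'+\Gamma$ with $\alpha z'=z$ partition $\alpha^{-1}(z+\Gamma)$.
Hence, with a suitably rotated branch on the right,
\[
 \sum_{\alpha z'=z}\phi(z',s)
 =|\alpha|^{2s}\Bigl(\phi(z,s)-\log\alpha\sum_{0\ne x\in z+\Gamma}|x|^{-2s}\Bigr).
\]
The last sum is an Epstein zeta function, which vanishes at $s=-1$ by its
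functional equation. This gives \eqref{eq:dist} for values. The two sides also
have the same fifth derivatives, term by term, so they agree as sections.
\end{proof}

Write $\partial,\bar\partial$ for $\partial/\partial z,\partial/\partial\bar z$.
As $\partial\bar\partial$ preserves rational polynomials,
$\ell=\partial\bar\partial h$ is again an even section of $\cA^0$. Let
$\sigma_\Gamma,\zeta_\Gamma,\wp$ be the Weierstrass functions. By Legendre's
relation, $Z(z)=\zeta_\Gamma(z)-c_\Gamma z-\pi\bar z/V$ is periodic for a
suitable constant $c_\Gamma$. Put
\[
 \omega=\frac{Z\,dz}{2\pi i},\qquad \mu=-d\omega=\frac{d\bar z\wedge dz}{2iV}.
\]
We recall two classical identities \cite[Chapter~XX]{WW}, the second for
$a+b+c=0$:
\begin{equation}\label{eq:classical}
 \wp(x)-\wp(y)=-\frac{\sigma_\Gamma(x+y)\sigma_\Gamma(x-y)}
                     {\sigma_\Gamma(x)^2\sigma_\Gamma(y)^2},
 \qquad \bigl(Z(a)+Z(b)+Z(c)\bigr)^2=\wp(a)+\wp(b)+\wp(c).
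\end{equation}

\begin{lemma}\label{lem:ell}
\textup{(i)} We have $\sum_{\alpha z'=z}\ell(z')=\ell(z)$ for nonzero
$\alpha\in\mathcal O_K$, and $d\ell=\omega$ in $\cA^1$.

\textup{(ii)} There is a constant $C$ such that, in $\cA^0$,
\[
 \ell(x+y)+\ell(x-y)-2\ell(x)-2\ell(y)=\frac{\log(\wp(x)-\wp(y))}{2\pi i}+C.
\]

\textup{(iii)} For any local representative of $h$, the functions
$\bar\partial^2h$ and $\Theta=\frac{2\pi^2i}{V}\partial^2h+\frac12(Z^2-\wp)$
are polynomials.
\end{lemma}

\begin{proof}
The distribution relation is $\partial\bar\partial$ of \eqref{eq:dist}. By
Proposition~\ref{prop:h}, $2\pi i\,\partial^3\ell=2\sum x^{-3}=-\wp'$, and the
other third derivatives of $\ell$ vanish. Thus $2\pi i\ell-\log\sigma_\Gamma$
is locally polynomial. By Lemma~\ref{lem:rigid}, $d\ell-\omega$ has constant
coefficients. It is invariant under $z\mapsto-z$, so it is zero. Assertion (ii)
follows from Lemma~\ref{lem:rigid} and the first identity in
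\eqref{eq:classical}.

The third derivatives of $\bar\partial^2h$ vanish, since
$\bar\partial^2(|x|^2\log x)=0$. Next,
$\bar\partial\Theta=\frac\pi V(2\pi i\,\partial\ell-Z)$ is a polynomial of
degree at most one, so $\partial^3\Theta$ is a holomorphic function on
$E\setminus\{0\}$. Near $0$, the function $\frac12(Z^2-\wp)$ is
$-\frac\pi V\bar z/z$ plus a smooth function. This cancels the contribution of
the term $x=z$ of the series, because $\partial^2(|z|^2\log z)=\bar z/z$. Hence
$\partial^3\Theta$ is bounded, and so constant. Therefore $\Theta$ is a
polynomial.
\end{proof}

\section{The enhanced dilogarithm and its derivative}\label{sec:calculus}

A single Bloch symbol has no well-defined enhanced dilogarithm in $\C/\Q(2)$,
but it has one in $\ext\C$. We recall this, and then set up a derivative for
families of such values. All exterior powers are taken over $\Q$.

\subsection{The enhanced dilogarithm}\label{sec:dilog}

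For a subfield $M\subset\C$, consider the $\Q$-vector space on symbols $[z]$,
$z\in M\setminus\{0,1\}$, modulo the five-term relations. The Bloch group
$\mathcal B_2(M)_\Q$ is the kernel of its map
$\delta[z]=z\wedge(1-z)$ to $\ext(M^\times\otimes\Q)$. Let
$\Log:\C^\times\otimes\Q\to\C$ be a $\Q$-linear lift of the logarithm modulo
$\Q(1)$. The enhanced dilogarithm is the linear extension of
\[
 \Lhat(z)=\Li_2(z)+\Log z\,\log(1-z)-\tfrac12\Log z\,\Log(1-z),
\]
where $\Li_2(z)$ and $\log(1-z)$ are continued along the same path. It is well
defined on the Bloch group, with values in $\C/\Q(2)$ \cite[\S4]{GZ}.

Put $u=\log z/2\pi i$ and $u'=\log(1-z)/2\pi i$, and define
\begin{equation}\label{eq:L}
 \bL(z)=u\wedge u'+1\wedge\frac{\Li_2(z)+\frac12\log z\log(1-z)}{2\pi^2}\in\ext\C.
\end{equation}
Start from the principal branches near $z=1/2$. Euler's reflection formula
gives $\bL(1-z)=-\bL(z)$. A loop around $0$ changes the two terms of
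\eqref{eq:L} by $1\wedge u'$ and $-1\wedge u'$. It thus preserves $\bL$, and by
reflection so does a loop around $1$. Hence $\bL$ is single valued. The map
\begin{equation}\label{eq:toV}
 \ext\C\longrightarrow\cV=\ext(\C^\times\otimes\Q)\oplus\R,\qquad
 u\wedge v\longmapsto\bigl(e^{2\pi iu}\wedge e^{2\pi iv},\ 2\pi^2\im(\bar uv)\bigr)
\end{equation}
sends $\bL(z)$ to $(\delta[z],D(z))$, where
$D(z)=\im\Li_2(z)+\log|z|\arg(1-z)$ is the Bloch--Wigner function.

\begin{lemma}\label{lem:L}
Let $\xi$ be a rational combination of symbols with $\bL(\xi)=1\wedge c$. Then
$\delta\xi=0$, $\Lhat(\xi)=2\pi^2c$ in $\C/\Q(2)$, and $D(\xi)=\im\Lhat(\xi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:toV}, $\delta\xi=0$ and $D(\xi)=2\pi^2\im c$. Write
$\Log z/2\pi i=u+p$ and $\Log(1-z)/2\pi i=u'+p'$ with $p,p'\in\Q$. Expanding,
we find
\[
 \bL(z)=(u+p)\wedge(u'+p')+1\wedge\frac{\Lhat(z)}{2\pi^2}.
\]
The first terms add up to zero on $\xi$, since $\delta\xi=0$ and $\Log$ is
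linear. Finally, $1\wedge c$ determines $c$ modulo $\Q$.
\end{proof}

\subsection{Families}

Let $\cL$ be the sheaf of smooth functions $f$ with $df=\omega_f+\nu_f$, where
$\omega_f$ has type $(1,0)$ and $\nu_f$ is rational. The decomposition is
unique, because $\nu_f$ is real. This sheaf contains the holomorphic functions
and the sheaf $\mathcal Q$ of rational polynomials. By Lemma~\ref{lem:ell}(i),
it also contains the local representatives of $\ell$, with $\omega_\ell=\omega$
and $d\nu_\ell=\mu$.

Write $\{G\}$ for a section $G$ of $\cA^0$ in the second summand of
$\ext\cL\oplus\cA^0$. Let $\cW$ be the quotient of this sheaf by the relations
$p\wedge f=\{pf\}$ for $p\in\mathcal Q$ and $f\in\cL$. A section of $\cW$ has a
value in $\ext\C$ at each torsion point, where $\{G\}$ takes the value
$1\wedge G$. Define $\delta:\cW\to\ext(\cL/\mathcal Q)$ by projection, and
$\nabla:\cW\to\cA^1$ by
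\[
 \nabla(f\wedge g)=f(\omega_g-\nu_g)-g(\omega_f-\nu_f),\qquad \nabla\{G\}=dG.
\]
The relations are respected, since $\nabla(p\wedge f)=d(pf)-2p\nu_f$ and
$p\nu_f$ is rational. Values, $\delta$ and $\nabla$ commute with pullbacks by
$K$-affine maps and with traces. Differentiating once more, we obtain
\begin{equation}\label{eq:curvature}
 d\nabla(f\wedge g)=2\,(\omega_f\wedge\omega_g-f\,d\nu_g+g\,d\nu_f)
 \quad\text{in }\cA^2.
\end{equation}
The kernel of $\delta$ consists locally of the sections $\{G\}$. Hence
$d\nabla W$ depends only on $\theta=\delta W$, and we denote it by
$d\nabla\theta$.

For a holomorphic function $R$ omitting $0$ and $1$, formula \eqref{eq:L}
defines a section $\bL(R)$ of $\cW$, by the same check of branches. The
function in its second term has differential $u'\,du-u\,du'$. Therefore
$\nabla\bL(R)=0$.

\begin{lemma}\label{lem:integrate}
\textup{(i)} A section of $\cW$ on a domain that is killed by $\delta$ and
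$\nabla$ is $\{c\}$ for a unique constant $c\in\C/\Q$.

\textup{(ii)} Let $\theta$ and $\Psi$ be sections of $\ext(\cL/\mathcal Q)$ and
$\cA^1$ with $d\nabla\theta=d\Psi$. Then locally there is a section $W$ with
$\delta W=\theta$ and $\nabla W=\Psi$.
\end{lemma}

\begin{proof}
In (i) the section is locally $\{G\}$ with $dG$ rational, so $G$ is a constant
plus a rational polynomial. The constant modulo $\Q$ is read off from the value
at any torsion point. For (ii), take a local lift $W_0$ of $\theta$. The
Poincar\'e lemma, first for rational and then for smooth forms, gives $G$ with
$\Psi-\nabla W_0=dG$ in $\cA^1$. Take $W=W_0+\{G\}$.
\end{proof}

\section{Triangles and their combination by complex multiplication}
\label{sec:triangles}

We first construct a section $\bT$ of $\cW$ by prescribing $\delta\bT$ and
$\nabla\bT$. We then identify its values with explicit dilogarithms, and
finally recover $h$ from $\bT$.

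\subsection{The section $\bT$}

For $K$-linear functions $a,v$ of the local coordinates, put
\[
 \eta(a;v)=\frac1{2iV}\bigl(\partial h(a)\,dv-\bar\partial h(a)\,d\bar v\bigr).
\]
This is well defined in $\cA^1$: for a rational polynomial $p$ in place of $h$,
we get the rational form $\im(\partial p(a)\,dv)/V$. It is odd in $a$ and
additive in $v$. From \eqref{eq:dist} and the definition,
\begin{equation}\label{eq:eta}
 \sum_{\alpha a'=a}\eta(a';v)=\eta(a;v/\bar\alpha),\qquad
 \eta(a;2iIa)=\frac IV\,dh(a)\quad(I\in\Q\sqrt d).
\end{equation}
Let $U=\{(a,b,c)\in(E\setminus\{0\})^3:a+b+c=0\}$, which is a domain in $E^2$.

\begin{proposition}\label{prop:T}
There is a unique section $\bT$ of $\cW$ on $U$ that is alternating in
$(a,b,c)$ and satisfies
\[
 \delta\bT=\sum_\cyc\ell(a)\wedge\ell(b),\qquad
 \nabla\bT=\sum_\cyc\eta(a;b-c).
\]
It is even, and $[2]_*\bT=\bT$.
\end{proposition}

\begin{proof}
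Call the two right sides $\theta$ and $\Psi$. They are alternating and even,
and they are fixed by $[2]_*$, by Lemma~\ref{lem:ell}(i) and \eqref{eq:eta}. We
claim that $\Omega=d\nabla\theta-d\Psi$ vanishes. Write $\omega_a,\mu_a$ for
the pullbacks of $\omega,\mu$ by $a$. By \eqref{eq:curvature},
\[
 d\nabla\theta=2\sum_\cyc\bigl(\omega_a\wedge\omega_b-\ell(a)(\mu_b-\mu_c)\bigr).
\]
Put $v=b-c$. Then $da\wedge dv=2\,da\wedge db$ and
$d\bar a\wedge dv-da\wedge d\bar v=-4iV(\mu_b-\mu_c)$. As $\bar\partial^2h$ is
polynomial, we have, modulo polynomial forms,
\[
 d\eta(a;b-c)\equiv\frac{\partial^2h(a)}{iV}\,da\wedge db-2\ell(a)(\mu_b-\mu_c).
\]
Now $da\wedge db$ is cyclically invariant, and
$\sum_\cyc Z(a)Z(b)=-\frac12\sum_\cyc(Z^2-\wp)(a)$ by \eqref{eq:classical}.
Therefore
\[
 \Omega\equiv\sum_\cyc\Bigl(\frac{2Z(a)Z(b)}{(2\pi i)^2}
      -\frac{\partial^2h(a)}{iV}\Bigr)da\wedge db
 =\frac1{2\pi^2}\sum_\cyc\Theta(a)\,da\wedge db,
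\]
which is polynomial by Lemma~\ref{lem:ell}(iii). By Lemma~\ref{lem:rigid},
$\Omega$ has constant coefficients. Then $\Omega=[2]_*\Omega=4\Omega$, which
proves the claim.

By Lemma~\ref{lem:integrate}, solutions exist locally and are unique up to
constants. Their monodromy is a homomorphism $H_1(U,\mathbb Z)\to\C/\Q$, which
is alternating and even. The transposition of $b$ and $c$ preserves the class
of a small loop around the curve $a=0$. Since $\C/\Q$ is torsion free, the
monodromy vanishes on this loop, and likewise on the loops around $b=0$ and
$c=0$. It thus factors through $H_1(E^2,\mathbb Z)$. There $-1$ acts by $-1$,
so the monodromy is trivial. Antisymmetrizing a global solution gives $\bT$. It
is unique because an alternating constant is zero, and the last two assertions
follow from uniqueness.
\end{proof}

For distinct $x,y,z\in E$, we write $\bT(x,y,z)$ for $\bT$ at
$(a,b,c)=(y-x,\,x-z,\,z-y)$. This is alternating and invariant under the maps
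$Q\mapsto s\pm Q$ of $E$, and
\begin{equation}\label{eq:Txyz}
 \delta\bT=\sum_\cyc\ell(y-x)\wedge\ell(z-x),\qquad
 \nabla\bT=\sum_\cyc\eta(y-x;\,x+y-2z).
\end{equation}
We set $\bT=0$ on triples with a repeated entry, and extend it trilinearly to
divisors.

\subsection{The values of $\bT$}

Put $\langle x\rangle=(x)+(-x)-2(0)$ and $S_m=E[4m]\setminus E[2m]$. For
distinct points $x,y,z\in E[m]$, define the \emph{triangle}
\begin{equation}\label{eq:triangle}
 [x,y,z]=\frac1{12m^2}\sum_{s\in S_m}\bigl[R(x-s,y-s,z-s)\bigr],\qquad
 R(x,y,z)=\frac{\wp(z)-\wp(x)}{\wp(y)-\wp(x)}.
\end{equation}
Since $2s\notin E[m]$, the seven points $0,\pm(x-s),\pm(y-s),\pm(z-s)$ are
distinct. Hence no argument is $0$, $1$ or $\infty$.

\begin{lemma}\label{lem:average}
Let $T$ be an alternating function on $E[4m]^3$ with values in a $\Q$-vector
space, invariant under the maps $Q\mapsto s\pm Q$ for $s\in E[4m]$. For
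$x,y,z\in E[m]$,
\[
 T(x,y,z)=\frac1{24m^2}\sum_{s\in S_m}
 T(\langle x-s\rangle,\langle y-s\rangle,\langle z-s\rangle).
\]
\end{lemma}

\begin{proof}
Translate by $s$, expand, and pair the terms by $Q\mapsto2s-Q$. The summand
becomes
\[
 2T(x,y,z)+\sum_\cyc\bigl(2T(x,y,2s-z)-4T(x,y,s)-4T(x,2s-y,s)\bigr).
\]
Choose $v\in E[2m]$ with $2v=x+y$. By the reflection $Q\mapsto x+y-Q$, the term
$T(x,y,2s-z)$ changes sign under $s\mapsto v+z-s$, and $T(x,y,s)$ changes sign
under $s\mapsto x+y-s$. The latter substitution also changes the sign of
$T(x,2s-y,s)=T(x-s,s-y,0)$. Both substitutions permute $S_m$, which has $12m^2$
elements.
\end{proof}

\begin{proposition}\label{prop:values}
For distinct $x,y,z\in E[m]$, the value of $\bT(x,y,z)$ is $\bL([x,y,z])$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:average}, it suffices to prove the identity of sections
\begin{equation}\label{eq:cross}
 \bT(\langle x\rangle,\langle y\rangle,\langle z\rangle)=2\,\bL(R(x,y,z))
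\end{equation}
on the domain in $E^3$ where $0,\pm x,\pm y,\pm z$ are distinct. Set
$\eta(0;v)=0$ and $\ell(0)=-C/2$, with $C$ as in Lemma~\ref{lem:ell}(ii). Then
\eqref{eq:Txyz} also holds for triples with a repeated entry, both sides being
zero.

In each term $\eta$ of \eqref{eq:Txyz}, one of the three points occurs only in
the second argument. Summing over the corresponding divisor gives zero, because
this divisor has degree zero and sum zero. So $\nabla$ kills both sides of
\eqref{eq:cross}.

Put $u_{xy}=\log(\wp(x)-\wp(y))/2\pi i$, which is symmetric in
$\cL/\mathcal Q$, and $m_y=2\ell(y)+C$. The function
$q\mapsto\ell(q+y)+\ell(q-y)-2\ell(q)$ equals $u_{xy}+m_y$ at $q=\pm x$, and
$m_y$ at $q=0$. Hence $\delta$ of the left side of \eqref{eq:cross} is
\[
 2\sum_\cyc\bigl((u_{xy}+m_y)\wedge(u_{xz}+m_z)-m_y\wedge m_z\bigr)
 =2\sum_\cyc u_{xy}\wedge u_{xz}
 =2\,(u_{xz}-u_{xy})\wedge(u_{yz}-u_{xy}),
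\]
which is $\delta$ of the right side. By Lemma~\ref{lem:integrate}(i), the two
sides differ by a constant. Interchanging $x$ and $y$ replaces $R$ by $1-R$ and
changes the sign of both sides, so the constant is zero.
\end{proof}

\subsection{The tetrahedron}

Let $r_1,r_2,r_3\in\mathcal O_K$ be distinct. Put $\bff_0=(0,-1)$,
$\bff_j=(1,r_j)$ for $j=1,2,3$, and $\Delta_{jk}=\det(\bff_j,\bff_k)$. For
$u=(P,t)\in E^2$, let $a_j=\det(\bff_j,u)$, so that
\[
 a_0=P,\qquad a_j=t-r_jP\quad(j=1,2,3).
\]
For distinct $j,k,l\in\{0,1,2,3\}$, we have
$\Delta_{kl}\bff_j+\Delta_{lj}\bff_k+\Delta_{jk}\bff_l=0$. Thus the equation
\begin{equation}\label{eq:fiber}
 u=x\Delta_{kl}\bff_j+y\Delta_{lj}\bff_k+z\Delta_{jk}\bff_l
  =(y-x)\Delta_{lj}\bff_k+(z-x)\Delta_{jk}\bff_l
\end{equation}
defines an isogeny from triples modulo translation to $E^2$. It implies
\begin{equation}\label{eq:edges}
 a_l=\Delta_{lj}\Delta_{lk}(y-x),\qquad
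 a_j=\Delta_{jk}\Delta_{jl}(z-y),\qquad
 a_k=\Delta_{kl}\Delta_{kj}(x-z).
\end{equation}
Let $\bT_{jkl}$ be the trace of $\bT$ along this isogeny, that is, the sum of
$\bT(x,y,z)$ over the solutions of \eqref{eq:fiber} modulo translation. It is
defined where $a_j,a_k,a_l\ne0$, and it is alternating in $j,k,l$.

\begin{proposition}\label{prop:tetra}
There are rational numbers $c_0,\dots,c_3$ such that, on the domain where no
$a_l$ vanishes,
\begin{equation}\label{eq:tetra}
 \bT_{123}-\bT_{023}-\bT_{031}-\bT_{012}=\Bigl\{\sum_{l=0}^3c_l\,h(a_l)\Bigr\},
 \qquad c_0=-\frac{\im\bigl(\overline{(r_2-r_1)}\,(r_3-r_1)\bigr)}{V}.
\end{equation}
\end{proposition}

\begin{proof}
The left side is the sum over the faces of an oriented tetrahedron. By
\eqref{eq:Txyz}, \eqref{eq:fiber} and Lemma~\ref{lem:ell}(i),
\begin{equation}\label{eq:theta}
 \delta\bT_{jkl}=\theta_{jk}+\theta_{kl}+\theta_{lj},\qquad
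 \theta_{kl}=\sum_{p\bff_k+q\bff_l=u}\ell(p)\wedge\ell(q)=-\theta_{lk}.
\end{equation}
Each edge occurs once in each direction, so $\delta$ kills the left side.

Next we compute the contribution of $\eta(y-x;x+y-2z)$ to $\nabla\bT_{jkl}$.
Choose $\mathbf g\in\mathcal O_K^2$ with $\det(\bff_l,\mathbf g)=1$. For
$j\ne l$, write $\bff_j=\Delta_{lj}(\mathbf g+s_j\bff_l)$ with $s_j\in K$. Then
$\Delta_{jk}=\Delta_{lj}\Delta_{lk}(s_j-s_k)$, and \eqref{eq:edges} gives,
locally and up to a constant,
\[
 x+y-2z=\frac1{\Delta_{jk}}\Bigl(\frac{a_j}{\Delta_{lj}}+\frac{a_k}{\Delta_{lk}}\Bigr)
 =\frac{(s_j+s_k)a_l+2\det(\mathbf g,u)}{\Delta_{jk}}.
\]
The kernel of $\det(\bff_l,\cdot)$ on $E^2$ is $E\bff_l$. Hence, in
\eqref{eq:fiber}, the point $y-x$ runs $|\Delta_{jk}|^2$ times through all
solutions of the first equation in \eqref{eq:edges}. By \eqref{eq:eta}, the
contribution is
\[
 \eta\Bigl(a_l;\ (\bar s_j-\bar s_k)\bigl((s_j+s_k)a_l+2\det(\mathbf g,u)\bigr)\Bigr).
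\]
Add these terms over the three faces containing $l$, so that $(j,k)$ runs
cyclically through the other three indices. We have
\[
 \sum_\cyc(\bar s_j-\bar s_k)=0,\qquad
 \sum_\cyc(\bar s_j-\bar s_k)(s_j+s_k)=2i\im\sum_\cyc\bar s_js_k.
\]
By \eqref{eq:eta}, the vertex $l$ therefore contributes $c_l\,dh(a_l)$ with
$c_l\in\Q$. For $l=0$, the faces are $-\bT_{230},-\bT_{310},-\bT_{120}$, and
$\mathbf g=(1,0)$ gives $s_j=-r_j$. This yields the stated value of $c_0$.

By Lemma~\ref{lem:integrate}(i), the two sides of \eqref{eq:tetra} differ by a
constant. The left side is fixed by $[2]_*$, by Proposition~\ref{prop:T}, since
isogenies commute with $[2]$. The right side is fixed by \eqref{eq:dist}. As
$[2]_*$ multiplies constants by $16$, the constant is zero.
\end{proof}

Solving \eqref{eq:fiber} with $y=0$, we obtain an explicit form of the faces
through the vertex $0$:
\begin{equation}\label{eq:face}
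 \bT_{0kl}=\sum_{\Delta_{kl}x=-a_l}\bT(x,0,P).
\end{equation}
Now take $(r_1,r_2,r_3)=(0,1,\rho)$, so that $c_0=-\sqrt d/V$. For torsion
points $P\ne0$ and $t\notin\{0,P,\rho P\}$, put
\begin{equation}\label{eq:xiPt}
 \xi(P,t)=\sum_{x,y}[0,x,y]+\sum_x[0,P,x]-\sum_y[0,P,y]+[0,P,t],
\end{equation}
where $x$ and $y$ run through the solutions of $(1-\rho)x=P-t$ and $\rho y=t$.
These four terms correspond, in order, to the four terms on the left of
\eqref{eq:tetra}. For the first, solve \eqref{eq:fiber} with $z=0$ and negate
the triple. For the others use \eqref{eq:face}, applying the reflection
$Q\mapsto P-Q$ in the second and fourth. Propositions~\ref{prop:values}
and~\ref{prop:tetra} thus give
\begin{equation}\label{eq:Lxi}
 \bL(\xi(P,t))=1\wedge\Bigl(-\frac{\sqrt d}V\,h(P)+\sum_{j=1}^3c_j\,h(t-r_jP)\Bigr).
\end{equation}

\section{Descent to the ray class field}\label{sec:descent}

It remains to remove the three unwanted terms from \eqref{eq:Lxi} and to follow
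the Galois action.

\subsection{The element $\beta_P$}

For a torsion point $P\ne0$, choose $t$ as above and an integer $n>1$ with
$nP=P$. No solution of $nt'=t$ lies in $\{0,P,\rho P\}$. Define
\begin{equation}\label{eq:beta}
 \beta_P=\frac2{n^4-1}\Bigl(\xi(P,t)-n^2\sum_{nt'=t}\xi(P,t')\Bigr),\qquad
 \beta_0=-\frac43\sum_{0\ne Q\in E[2]}\beta_Q.
\end{equation}
The arguments of all symbols are ratios of differences of abscissae of torsion
points. They do not depend on the Weierstrass model, and they lie in the
algebraic closure $\overline K\subset\C$, over which $E$ is defined.

\begin{proposition}\label{prop:beta}
For every torsion point $P$, we have $\beta_P\in\mathcal B_2(\overline K)_\Q$
and
\[
 \bL(\beta_P)=1\wedge\frac{2\sqrt d}V\,h(P),\qquad
 \Lhat(\beta_P)=4\pi^2\frac{\sqrt d}V\,h(P).
\]
\end{proposition}

\begin{proof}
Let $P\ne0$. By \eqref{eq:dist} and $nP=P$, we have
$n^2\sum_{t'}h(t'-r_jP)=h(t-r_jP)$. So the last three terms of \eqref{eq:Lxi}
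cancel in $\beta_P$, and the first is multiplied by $2(1-n^4)/(n^4-1)=-2$. The
case $P=0$ follows, since $\sum_{0\ne Q\in E[2]}h(Q)=-\frac34h(0)$ by
\eqref{eq:dist}. Now apply Lemma~\ref{lem:L}.
\end{proof}

\subsection{Proof of the main theorem}

We quote two standard results. First, for a number field $M$, the group
$\mathcal B_2(M)_\Q$ is naturally isomorphic to $K_3(M)\otimes\Q$, and an
element is zero if $D$ vanishes on it at every complex embedding
\cite{Borel}, \cite[Theorem~5.2]{Suslin}. By the transfer on $K_3$, the group
$\mathcal B_2(F)_\Q$ is then the subspace of $\mathcal B_2(\overline K)_\Q$
fixed by $\Gal(\overline K/F)$. Moreover, as $D(\bar z)=-D(z)$, a class
$\xi\in\mathcal B_2(\overline K)_\Q$ is determined by the numbers
$D(\gamma\xi)$ for $\gamma\in\Gal(\overline K/K)$.

Second, if $\gamma^{-1}\in\Gal(\overline K/K)$ restricts to the Artin symbol of
a finite idele $s$, then $(\C/\Gamma,P)^{\gamma^{-1}}$ is isomorphic to
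$(\C/s^{-1}\Gamma,s^{-1}P)$ \cite[Theorem~5.4]{Shimura}. Let $(E,P)$ be
attached to $\sigma$. Multiplying $s$ by a principal idele, we may assume that
$s\equiv1$ modulo $\mathfrak f$ at the primes dividing $\mathfrak f$, and that
$\mathfrak b=(s)$ is integral. Then $\mathfrak b$ lies in the ray class of
$\gamma|_F$, and $s^{-1}P$ is represented by $x_0$. Multiplication by a nonzero
$c\in\mathfrak b$ with $c\equiv1\pmod{\mathfrak f}$ replaces
$(\mathfrak b^{-1}\mathfrak a,x_0)$ by $(c\mathfrak b^{-1}\mathfrak a,cx_0)$.
Hence $(E,P)^{\gamma^{-1}}$ is isomorphic to a pair attached to $\sigma\gamma$.

\begin{proof}[Proof of the first two assertions of Theorem~\ref{thm:main}]
Let $(E,P)$ be attached to $\sigma$, and put
$\xi_\sigma=k_{K,\mathfrak f}\beta_P$. Conjugation by
$\gamma\in\Gal(\overline K/K)$ respects the group law and the action of
$\mathcal O_K$. Thus $\gamma^{-1}\beta_P$ is an instance of \eqref{eq:beta} for
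the pair $(E,P)^{\gamma^{-1}}$. Proposition~\ref{prop:beta} and
\eqref{eq:normalization} give \eqref{eq:main} for every such $\gamma$. Its
imaginary parts determine $\xi_\sigma$ in $\mathcal B_2(\overline K)_\Q$. So
$\xi_\sigma$ is independent of all choices, and
$\gamma^{-1}\xi_\sigma=\xi_{\sigma\gamma}$. In particular, $\xi_\sigma$ is
fixed by $\Gal(\overline K/F)$, and hence lies in $\mathcal B_2(F)_\Q$.
\end{proof}

\section{Comparison with Sato's element}\label{sec:compare}

The class in \cite{Sato26} is the normalized transfer to $F$ of
$k_{K,\mathfrak f}b_P$, for a sum of symbols $b_P$ recalled below. The last
assertion of Theorem~\ref{thm:main} therefore follows from
$b_P=\beta_P$ in $\mathcal B_2(\overline K)_\Q$. Both constructions commute
with $\Gal(\overline K/K)$. So it is enough to show that $b_P$ and $\beta_P$
have the same image under $(\delta,D)$, for all $(E,P)$ and all choices. In
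this section, symbols and elements of $\ext\C$ stand for their images in the
space $\cV$ of \eqref{eq:toV}.

\subsection{The definition of $b_P$}

Consider the following two rules, the first on a smooth projective curve, with
$[0]=[1]=[\infty]=0$, and the second on $\mathbb P^1$:
\begin{equation}\label{eq:rules}
 f\wedge(1-f)\wedge g\longmapsto\sum_Q\operatorname{ord}_Q(g)\,[f(Q)],\qquad
 (X-a)\wedge(X-b)\wedge(X-c)\longmapsto\Bigl[\frac{c-a}{b-a}\Bigr].
\end{equation}
For nonzero functions $f_1,f_2,f_3$ on $E$, the element
$\mathcal R_E(f_1,f_2,f_3)$ is zero if some $f_j$ or $f_j/f_k$ with $j\ne k$ is
constant. Otherwise, take an involution $\iota(Q)=Q_0-Q$ fixing none of these
functions, and solve $p_1f_1+q_1f_2=p_2f_1+q_2f_3=p_3f_2+q_3f_3=1$ in
$\iota$-invariant functions $p_j,q_j$. Define $W$ by
\[
 f_1\wedge f_2\wedge f_3=p_1f_1\wedge q_1f_2\wedge f_3
 +p_2f_1\wedge q_2f_3\wedge q_1-p_3f_2\wedge q_3f_3\wedge p_1+W.
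\]
On expanding, the terms of $W$ containing two or three of the $f_j$ cancel.
Hence $W+\iota^*W$ is the pullback of an element $W'$ on
$E/\iota=\mathbb P^1$. One obtains $\mathcal R_E$ by applying the first rule to
the three displayed wedges, and the second to $W'$, discarding constant
factors.

Let $N>3$ kill $P$, and let $T_0\notin E[N]$ be a torsion point. Put
$\wp_P=\wp-\wp(P)$, with $\wp_0=1$, and let $d_N$ have divisor
$\sum_{Q\in E[N]}(Q)-N^2(0)$. With $v_S(Q)=\rho Q+T_0+S$, the definition in
\cite[\S4.4]{Sato26} reads
\begin{align*}
 H_p(u,v)&=\mathcal R_E\bigl(p(u),d_N(u-v),d_N(v)\bigr)
          -\mathcal R_E\bigl(p(u),d_N(u+v),d_N(v)\bigr),\\
 b_P&=\sum_{S\in E[N]}\Bigl(
   \frac{H_{\wp_P}(v_S,\mathrm{id})-H_{\wp_P}(\mathrm{id},v_S)}{4N^6}
   +\frac{H_{d_N}(\mathrm{id},v_S)}{N^4(N^4-1)}\Bigr).
\end{align*}

\subsection{Reduction to the tetrahedron}

\begin{lemma}\label{lem:RE}
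If the divisors of $f_1,f_2,f_3$ are supported on torsion points, then
$\mathcal R_E(f_1,f_2,f_3)=\bT(\dv f_1,\dv f_2,\dv f_3)$ in $\cV$.
\end{lemma}

\begin{proof}
On a smooth projective curve, let $\Pi(f_1\wedge f_2\wedge f_3)\in\cV$ consist
of the sum of the tame symbols at all points and of the Chow dilogarithm
$-\frac1\pi\int\log|f_1|\,d\log|f_2|\wedge d\log|f_3|$. By Weil reciprocity and
Stokes' formula, $\Pi$ is trilinear and alternating, vanishes when an entry is
constant, is multiplied by the degree under pullback, and obeys the first rule
in \eqref{eq:rules}; see \cite[\S6]{GoncharovArakelov}. The second rule is the
case $f=(X-a)/(b-a)$, $g=X-c$. As $\Pi(W)=\frac12\Pi(W+\iota^*W)=\Pi(W')$, we
get $\mathcal R_E=\Pi$.

Let the divisors be supported on $E[m]$. For $x\in E[4m]$, let
$g_x\in(\C(E)^\times/\C^\times)\otimes\Q$ have divisor
$(x)-\frac1{16m^2}\sum_{Q\in E[4m]}(Q)$. The function
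$T(x,y,z)=\Pi(g_x\wedge g_y\wedge g_z)$ satisfies the hypotheses of
Lemma~\ref{lem:average}. Pulling back the second rule by $\wp$ gives
$T(\langle x\rangle,\langle y\rangle,\langle z\rangle)=2[R(x,y,z)]$. By that
lemma and Proposition~\ref{prop:values}, $T=\bT$ on $E[m]^3$.
\end{proof}

\begin{lemma}\label{lem:degenerate}
In $\cV$, identity \eqref{eq:tetra} also holds at torsion points with $a_0=0$
and $a_1,a_2,a_3\ne0$, where the faces \eqref{eq:face} are zero.
\end{lemma}

\begin{proof}
The first component of $\bT_{123}$ vanishes by \eqref{eq:theta}, since
$p+q=a_0=0$ in each $\theta_{kl}$. For the second we use continuity. Letting
$m\to\infty$ in Proposition~\ref{prop:values}, we see that the real component
of $\bT(x,y,z)$ is the mean of $D(R(x-s,y-s,z-s))$ over $s\in E$. As $D$ is
continuous on $\mathbb P^1$ and vanishes at $0,1,\infty$, this mean is
continuous on distinct triples and tends to zero when exactly two points
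collide. Also $\im h$ is continuous at $0$. Indeed, the proof of
Proposition~\ref{prop:h} applies with $\log|x|$ in place of $\log x$ near
$z_0=0$, once the continuous term $|z|^2\log|z|$ is set aside.
\end{proof}

\begin{proposition}
We have $b_P=1\wedge\frac{2\sqrt d}V\,h(P)=\beta_P$ in $\cV$.
\end{proposition}

\begin{proof}
Put $\psi_1=\frac12\dv\wp_P-\frac{N^2}{N^4-1}\dv d_N$ and
$\psi_2=\psi_3=-N^{-2}\dv d_N$. These divisors are even of degree zero, and
their convolution is $\psi_1$. By \eqref{eq:dist},
$h(\psi_2)=(1-N^{-4})h(0)$, so $h(\psi_1)=h(P)$. For a pair of maps
$(u,v):E\to E^2$, put $(u_1,u_2,u_3)=(-u,u-v,v)$ and
$Y(u,v)=\bT(u_1^*\psi_1,u_2^*\psi_2,u_3^*\psi_3)$. Lemma~\ref{lem:RE} gives
$H_{d_N}(v,u)=-H_{d_N}(u,v)$, and then
\[
 b_P=-\frac1{2N^2}\sum_S\bigl(Y(\mathrm{id},v_S)-Y(\mathrm{id},-v_S)
      -Y(v_S,\mathrm{id})+Y(v_S,-\mathrm{id})\bigr).
\]
As in \cite[\S3.1]{Sato26}, let $G$ be the group of order $8N^4$ generated by
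the translations by $E[N]^2$, the two sign changes and the swap of $E^2$. Let
$\chi$ be its character equal to $1$ on translations and $-1$ on the other
generators. The value $Y(u,v)$ is unchanged if $(u,v)$ is negated or
precomposed with a translation. Hence, with $\kappa=(\mathrm{id},v_0)$,
\begin{equation}\label{eq:bG}
 b_P=-\frac2{|G|}\sum_{g\in G}\chi(g)\,Y(g\kappa).
\end{equation}

Fix $g$, let $(u,v)=g\kappa$, and let $\alpha_j$ be the linear part of $u_j$.
The $\alpha_j$ are nonzero with sum zero, and one of them is $\pm1$, so they
are pairwise coprime. Below, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$.
Choose $r_j\in\mathcal O_K$ with $\Delta_{kl}=\alpha_j$. Then
$c_0=-\im(\bar\alpha_2\alpha_3)/V=-\chi(g)\sqrt d/V$. For $A_j\in E[N]$, put
$B_j=A_j-u_j(0)$ and $\Sigma=\sum A_j=\sum B_j$, and consider the point
$(\Sigma,\sum r_jB_j)\in E^2$. There
\[
 a_0=\Sigma,\qquad a_l=\alpha_kB_j-\alpha_jB_k.
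\]
We have $a_l\ne0$, for otherwise some $Q$ would satisfy $u_j(Q)=A_j$ and
$u_k(Q)=A_k$, whereas $\kappa(E)$ misses $E[N]^2$. Since one $\alpha_j$ is a
unit, each solution of \eqref{eq:fiber} for the face $123$ has exactly one
translate $(x_1,x_2,x_3)$ with $\alpha_jx_j=B_j$ for all $j$. The solutions of
$\alpha_jx=-a_l$ are the points $A_k-u_k(Q)$ with $u_j(Q)=A_j$. Thus
\eqref{eq:tetra}, \eqref{eq:face} and Lemma~\ref{lem:degenerate} give
\[
 \bT(u_1^*A_1,u_2^*A_2,u_3^*A_3)
 =1\wedge\sum_{l=0}^3c_l\,h(a_l)
 +\sum_\cyc\ \sum_{u_j(Q)=A_j}\bT(A_k-u_k(Q),0,\Sigma).
\]
Sum with the weights $\psi_1(A_1)\psi_2(A_2)\psi_3(A_3)$. For $l\ne0$ the term
$h(a_l)$ drops out, because it does not involve $A_l$. We obtain
\[
 Y(g\kappa)=-\chi(g)\frac{\sqrt d}V\,\bigl(1\wedge h(P)\bigr)
            +\sum_{Q\in E}\varepsilon(g\kappa(Q)),
\]
where $\varepsilon$ is a function on the torsion points of $E^2$ that does not
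depend on $g$. It is supported on the curves $z_1=A$, $z_2=A$ and $z_1-z_2=A$
with $A\in E[N]$. As observed in \cite[\S3.1]{Sato26}, each of these curves is
fixed pointwise by an element with $\chi=-1$, namely $(2A-z_1,z_2)$,
$(z_1,2A-z_2)$ or $(z_2+A,z_1-A)$. Hence $\sum_g\chi(g)\varepsilon(gz)=0$ for
every $z$. Substituting in \eqref{eq:bG} gives the first equality, and the
second is Proposition~\ref{prop:beta}.
\end{proof}

This proves the last assertion of Theorem~\ref{thm:main}.

\end{document}
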